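\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\statement}[2]{\medskip\noindent\textbf{#1.} \textit{#2}\par\medskip}
\newcommand{\pf}{\noindent\textbf{Proof.} }
\newcommand{\epf}{\hfill$\square$\par\medskip}

\begin{document}

\title{A Topological Counting Theorem and the Katchalski--Liu Transversal Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Given subcomplexes of a $d$-dimensional complex, we bound the number of components of the set of points that lie in at least $s$ of them. The bound uses only the $(d-j)$-dimensional homology of the $j$-fold intersections, $0\le j\le d$.

\noindent We use it to find the optimal rate in the Katchalski--Liu theorem. If any $k$ members of a finite family of convex sets in $\R^d$ have a hyperplane transversal, then some hyperplane misses at most a fraction $((d-1)\ln k+O(\ln\ln k))/k$ of the family. A construction shows that this is best possible for every $d\ge2$.
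\end{abstract}

\section{Introduction and Preliminaries}

A family of convex sets in $\R^d$ has \textit{property $T(k)$} if every subfamily with at most $k$ members is met by a hyperplane. For $d\geq 2$ there is no Helly theorem here: no value of $k$ forces a hyperplane through the whole family. One asks instead for the largest number $\alpha_d(k)$ such that every finite family $F$ with property $T(k)$ has a hyperplane meeting at least $\alpha_d(k)|F|$ members. In 1980, Katchalski and Liu \cite{KL} proved that $\alpha_2(k)\to1$, which raised the problem of finding the rate. Their estimate was improved by Eckhoff \cite{E}. The best bounds we know of are those of Holmsen \cite{H},
\[
\Big(\frac{2}{k(k-1)}\Big)^{1/(k-2)}\le\alpha_2(k)\le\frac{k-2}{k-1}.
\]
They place $1-\alpha_2(k)$ between $1/(k-1)$ and $(2+o(1))(\ln k)/k$, so even its order of magnitude was left open. In higher dimensions, the work of Alon and Kalai \cite{AK} gives $\alpha_d(k)>0$ for $k\ge d+1$, and we know of no sharp estimate.

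We settle the asymptotic problem in every dimension. Theorem 3.3.1 states that for fixed $d\ge2$,
\[
1-\alpha_d(k)=\frac{(d-1)\ln k+O(\ln\ln k)}{k}.
\]
In the plane this improves both of Holmsen's bounds for large $k$. We do not determine the individual values, such as $\alpha_2(3)$.

Our starting point is the topological Helly theorem of Montejano \cite{M}, who also applied it to spaces of transversals. His idea is that in a space of homological dimension about $d$, an intersection of $j$ sets matters only through its homology in degree $d-j$, because each step of a Mayer--Vietoris induction trades one set for one degree. We run an induction of this shape while keeping track of dimensions. When the groups are bounded rather than zero, it bounds the number of maximal intersecting subfamilies. The outcome is a Katchalski--Liu theorem that needs no convexity. For other fractional Helly theorems under bounds on Betti numbers, see \cite{GHP,ABG}.

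Several further ingredients are borrowed. Exterior powers of generic subspaces were brought into Helly theory by Kalai \cite{K}. For a single intersection, inequalities like our Theorem B appear in Basu \cite{B}. For complements of convex sets, counts of the same order come from a sweeping argument; see Kovalev \cite{Ko}. Repeated halving \cite{MWW}, sampling with corrections, and random lower bounds \cite{KPW} are standard in the theory of $\eps$-nets.

Throughout the paper $d\ge2$ is fixed and $[n]=\{1,\dots,n\}$. Families are finite and nonempty, and their members may be repeated; the remark in Section 3.2 shows that repetitions play no role. We use \textit{unreduced} homology with real coefficients and write $b_q=\dim H_q$. Constants in $O(\cdot)$ depend only on $d$ and on the number $b$ introduced below.

\section{A Topological Katchalski--Liu Theorem}

Let $X$ be a nonempty finite simplicial complex of dimension at most $d$, and let $F=(A_1,\dots,A_n)$ be a family of subcomplexes. For $G\subset[n]$ put $A_G=\bigcap_{i\in G}A_i$, with $A_\varnothing=X$, and let
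\[
B_j=\sum_{|G|=j}b_{d-j}(A_G),\qquad 0\le j\le d.
\]
For a simplex $\sigma$ let $I(\sigma)=\{i:\sigma\in A_i\}$. If $\tau$ is a face of $\sigma$, then $I(\sigma)\subset I(\tau)$. Hence the simplices with $|I(\sigma)|\ge s$ form a subcomplex $X_s$.

Consider the linear forms $\theta_t(x)=\sum_{i=1}^n i^{\,t-1}x_i$ on $\R^n$. By the Vandermonde determinant, $\theta_1,\dots,\theta_t$ are independent on every coordinate subspace $\R^I$ with $|I|\ge t$. So for $0\le t\le n$ the space
\[
V_t(\sigma)=\{x\in\R^{I(\sigma)}:\theta_1(x)=\dots=\theta_t(x)=0\}
\]
has dimension $\max(|I(\sigma)|-t,0)$. For $0\le m\le d$ define a subspace of $\bigwedge^m\R^n$ by
\[
E_{m,t}(\sigma)=\begin{cases}\bigwedge^mV_t(\sigma)&\text{if }|I(\sigma)|\ge t,\\ 0&\text{otherwise,}\end{cases}
\]
where $\bigwedge^0$ of any space is $\R$. These subspaces can only grow when we pass to a face. Therefore the chains $\sum e_\sigma\sigma$ with $e_\sigma\in E_{m,t}(\sigma)$ form a subcomplex $C(m,t)$ of the simplicial chain complex $C_*(X;\bigwedge^m\R^n)$. We follow one homology group of each:
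\[
h(m,t)=\dim H_{d-m}(C(m,t)).
\]

\statement{Proposition A}{We have $h(m,0)=B_m$ and $h(0,t)\le B_0$. For $1\le m\le d$ and $1\le t\le n$,
\[
h(m,t)\le h(m,t-1)+h(m-1,t).
\]}

\pf In the standard basis of $\bigwedge^m\R^n$, the complex $C(m,0)$ is the direct sum of the complexes $C_*(A_G)$ with $|G|=m$. This gives the first assertion. Next, $C(0,t)=C_*(X_t)$. As $X$ has no simplices of dimension $d+1$, the group $H_d(X_t)$ embeds in $H_d(X)$. This gives the second.

For the third, let $\iota:\bigwedge^m\R^n\to\bigwedge^{m-1}\R^n$ be contraction with $\theta_t$. We claim that for every $\sigma$ the sequence
\[
0\to E_{m,t}(\sigma)\to E_{m,t-1}(\sigma)\xrightarrow{\ \iota\ }E_{m-1,t}(\sigma)\to0
\]
is exact. If $|I(\sigma)|<t$, all three terms vanish. Otherwise $V_{t-1}(\sigma)=V_t(\sigma)\oplus\R v$ with $\theta_t(v)=1$. Then
\[
\textstyle\bigwedge^mV_{t-1}(\sigma)=\bigwedge^mV_t(\sigma)\oplus\big(v\wedge\bigwedge^{m-1}V_t(\sigma)\big),
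\]
and $\iota$ kills the first summand and sends $v\wedge e$ to $e$. This proves the claim.

Since $\iota$ does not depend on $\sigma$, we get a short exact sequence of chain complexes. Its long exact sequence contains
\[
H_{d-m+1}(C(m-1,t))\to H_{d-m}(C(m,t))\to H_{d-m}(C(m,t-1)),
\]
and the inequality follows.\epf

The following is a counting version of Montejano's theorem.

\statement{Theorem B}{For $d<s\le n$,
\[
b_0(X_s)\le\sum_{j=0}^d\binom{s-j-1}{d-j}B_j.
\]}

\pf We first show by induction on $m+t$ that for $t\ge1$,
\[
h(m,t)\le\sum_{j=0}^m\binom{t-1+m-j}{m-j}B_j.
\]
For $m=0$ this is part of Proposition A. For $m\geq1$ and $t=1$ it follows from $h(m,1)\le B_m+h(m-1,1)$. In the remaining cases it follows from the inequality of Proposition A and Pascal's rule.

It is now enough to show that $b_0(X_s)\le h(d,s-d)$. The space $E_{d,s-d}(\sigma)$ is nonzero exactly when $\sigma\in X_s$. Hence $C(d,s-d)$ is a direct sum of complexes, one for each component of $X_s$. On each summand, the map $\sum e_vv\mapsto\sum e_v$ from $0$-chains to $\bigwedge^d\R^n$ is nonzero and vanishes on boundaries. So every summand has nonzero $H_0$.\epf

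Let $b\ge1$. We call $F$ \textit{$b$-bounded} if
\[
b_{d-|G|}(A_G)\le b\qquad\text{for every }G\subset[n]\text{ with }0\le|G|\le d.
\]
This property passes to subfamilies. Put $b'=(d+1)b$.

The \textit{defect} of a vertex $v$ is the set $[n]\setminus I(v)$. A defect is \textit{minimal} if it contains no other defect, and $\delta(F)$ denotes the least size of a defect. Note that $A_G=\varnothing$ if and only if $G$ meets every minimal defect.

\statement{Corollary C}{A $b$-bounded family of $n$ subcomplexes has at most $b'n^d$ minimal defects of any given size.}

\pf Let the size be $n-s$. If $s\le d$, there are at most $n^d$ sets of this size, so suppose $s>d$. Let $M$ be the complement of a minimal defect of size $n-s$. Then $A_M\neq\varnothing$, and $I(v)=M$ for every vertex $v$ of $A_M$.

If $\sigma\in X_s$ contains such a vertex, then $I(\sigma)\subset M$ and $|I(\sigma)|\ge s$, so $\sigma\in A_M$. Thus $A_M$ is a union of components of $X_s$, and different sets $M$ give disjoint unions. The number of sets $M$ is therefore at most $b_0(X_s)$. Each of the $d+1$ terms in Theorem B is at most $n^{d-j}\cdot bn^j$.\epf

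\statement{Proposition D}{There are $\eps_0>0$ and $C>0$, depending only on $d$ and $b$, with the following property. Let $0<\eps<\eps_0$ and $L=\ln(1/\eps)$. If $F$ is $b$-bounded and $\delta(F)\ge\eps|F|$, then $F$ has a subfamily with empty intersection and at most
\[
\frac{(d-1)L+C\ln L}{\eps}
\]
members.}

\pf We first thin out the family, and then take a random sample.

\textit{Thinning.} Consider a $b$-bounded family with $n$ members whose least defect has size $D\ge\eps n/2$. It has at most $b'n^{d+1}$ minimal defects. Fix $D$ elements in each of them, colour $[n]$ at random with two colours, and put $a=\sqrt{D\ln(2b'n^{d+1})}$. By Hoeffding's inequality, a fixed $D$-element set has fewer than $D/2-a$ elements of some colour with probability at most $2(2b'n^{d+1})^{-2}$. So there is a colouring in which every minimal defect has at least $D/2-a$ elements of each colour. Note that
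\[
\frac{2a}{D}\le\gamma(n):=2\sqrt{\frac{2\ln(2b'n^{d+1})}{\eps n}}.
\]
If $\gamma(n)<1$, the smaller colour class is a nonempty subfamily $F'$ with
\[
|F'|\le\frac n2\qquad\text{and}\qquad\frac{\delta(F')}{|F'|}\ge\frac Dn\,(1-\gamma(n)).
\]

Let $N_0=L^3/\eps$. The function $\gamma$ decreases on $[N_0,\infty)$, and
\[
\gamma^*:=\sum_{i\ge0}\gamma(2^iN_0)=O\Big(\sqrt{\frac{\ln N_0}{\eps N_0}}\Big)=O(1/L).
\]
We may assume that $\gamma^*\le1/2$. Starting from $F$, apply the halving step as long as more than $N_0$ members remain. The sizes drop by a factor of at least two each time, so the values of $\gamma$ that occur add up to at most $\gamma^*$. By induction, the ratio of the least defect to the size of the family never falls below $\eps':=\eps(1-\gamma^*)\ge\eps/2$, and every step is legitimate. We end with a subfamily of $N\le N_0$ members, all of whose defects have size at least $\eps'N>0$.

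\textit{Sampling.} Let $\lambda=(d-1)L+(3d+3)\ln L$ and $p=\lambda/(\eps'N)$. If $p\ge1$, take all $N\le\lambda/\eps'$ members. Otherwise choose each member independently with probability $p$, and then add one element of every minimal defect that was missed. The resulting subfamily has empty intersection.

We have $1/p\le L^3$. By Corollary C, the expected number of added members is at most
\[
\sum_{j\ge\eps'N}b'N^d(1-p)^j\le\frac{b'N^de^{-\lambda}}{p}\le b'\cdot\frac{L^{3d}}{\eps^d}\cdot\frac{\eps^{d-1}}{L^{3d+3}}\cdot L^3=\frac{b'}{\eps}.
\]
In either case there is a subfamily with empty intersection and at most $\lambda/\eps'+b'/\eps=(\lambda+O(1))/\eps$ members.\epf

We arrive at the main result of this section.

\statement{Topological Katchalski--Liu Theorem}{Let $F$ be a $b$-bounded family of subcomplexes of a finite complex of dimension at most $d$, and let $k$ be large in terms of $d$ and $b$. Suppose that every subfamily with at most $k$ members has a common point. Then some point belongs to all but at most
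\[
\frac{(d-1)\ln k+C\ln\ln k}{k}\,|F|
\]
members of $F$, where $C$ depends only on $d$ and $b$.}

\pf Take $C$ from Proposition D and let $\eps=((d-1)\ln k+C\ln\ln k)/k$. For large $k$ we have $1/k\le\eps<\eps_0$, so $\ln(1/\eps)\le\ln k$. If $\delta(F)\ge\eps|F|$, Proposition D gives at most $k$ members with empty intersection. Hence $\delta(F)<\eps|F|$.\epf

\section{Transversal Theorems}

\subsection{Preliminary Lemmas}

For $y\in S^d\subset\R^{d+1}$, let $f_y$ be the affine function $x\mapsto\langle y,(x,1)\rangle$ on $\R^d$. For $K\subset\R^d$, let $T(K)$ be the set of all $y\in S^d$ such that $f_y$ vanishes somewhere on $K$. If $y\in T(K)$, then $f_y$ is not constant. So $T(K)$ is the space of oriented hyperplanes that meet $K$.

\statement{Lemma 3.1.1}{Let $K_1,\dots,K_n$ be nonempty convex polytopes in $\R^d$. In a suitable triangulation of $S^d$, the sets $T(K_i)$ form a $(4^d+1)$-bounded family of subcomplexes.}

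\pf Cut $S^d$ by the coordinate great spheres and by the great spheres $\{y:f_y(v)=0\}$, where $v$ runs over the vertices of the polytopes. Each $T(K_i)$ is a closed union of cells, so it is a subcomplex of the barycentric subdivision. Also $b_d(S^d)=1$.

Let $1\le|G|\le d$ and $Y=\bigcap_{i\in G}T(K_i)$. Then $Y\neq S^d$, and $Y\neq\varnothing$ because any $d$ points lie in a hyperplane. The complement of $Y$ is the union of the open sets $P_i$ and $-P_i$, $i\in G$, where $P_i=\{y:f_y>0\text{ on }K_i\}$. A nonempty intersection of these sets is the trace on $S^d$ of a convex cone that avoids the origin, so it is contractible. By the nerve theorem, $S^d\setminus Y$ has the homotopy type of a complex with at most $2d$ vertices. Its Betti numbers are at most $4^d$, and Alexander duality gives $b_q(Y)\le4^d+1$ for all $q$.\epf

From now on $m=d-1$, and points of $\R^d$ are written $x=(x',x_d)$. For $z=(u,w)\in\R^m\times\R$, let $H_z$ be the hyperplane $x_d=\langle u,x'\rangle+w$. Every non-vertical hyperplane has this form.

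An \textit{upper set} is a nonempty closed convex subset of $\R^m\times\R$ that is closed under increasing $w$ and on which $w$ is bounded below. A \textit{lower set} is the mirror image of an upper set under $w\mapsto-w$.

\statement{Lemma 3.1.2}{Let $U$ be an upper or a lower set, and let $Z$ be a nonempty finite set disjoint from $U$. Then there is a convex polytope in $\R^d$ that meets $H_z$ for every $z\in Z$ and misses $H_y$ for every $y\in U$.}

\pf By symmetry we may assume that $U$ is an upper set, with $w\ge w_0$ on $U$. Fix $z\in Z$. Some affine function is positive on $U$ and negative at $z$, and its coefficient of $w$ is necessarily nonnegative. After adding a small positive multiple of $w-w_0$ and rescaling, we may assume that the function is $w-g(u)$, with $g$ affine. Subtract a positive constant from $g$ so that $w=g(u)$ holds at $z$. We still have $w>g(u)$ on $U$.

Write $g(u)=p_d-\langle u,p'\rangle$. The point $p(z)=(p',p_d)$ lies on $H_z$, and it lies strictly below $H_y$ for every $y\in U$. The polytope $\conv\{p(z):z\in Z\}$ is as required.\epf

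For a large integer $q$, put $L=\ln q$ and
\[
\mu=\lceil6L^3\rceil,\qquad N=mq\mu,\qquad r=\lceil q/L\rceil,\qquad\kappa(q)=\lfloor mq(L-5\ln L)\rfloor.
\]

\statement{Lemma 3.1.3}{For large $q$ there are maps $\chi_1,\dots,\chi_r:[N]\to[m]\times[q]$ such that:

\noindent a) each $\chi_c$ takes each value at least $(1-1/L)\mu$ times;

\noindent b) for every $G\subset[N]$ with $|G|\le\kappa(q)$, there are $c\in[r]$ and $(a_1,\dots,a_m)\in[q]^m$ such that $\chi_c(G)$ contains none of $(1,a_1),\dots,(m,a_m)$.}

\pf Choose all the values $\chi_c(i)$ independently and uniformly. By Chernoff's bound, a given map takes a given value fewer than $(1-1/L)\mu$ times with probability at most $e^{-\mu/(2L^2)}\le q^{-3}$. So a) fails with probability at most $rmq^{-2}=o(1)$.

For b), write $\kappa=\kappa(q)$. Since $\kappa\le N$, it suffices to treat sets $G$ of size exactly $\kappa$. Fix such a set. Call $c$ \textit{bad} if, for some $j$, all $q$ values $(j,1),\dots,(j,q)$ occur in $\chi_c(G)$. We need an index $c$ that is not bad.

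Suppose for a moment that the number of random values drawn is Poisson with mean $\kappa$, instead of being equal to $\kappa$. Then the values are absent independently of one another, each with probability $e^{-\kappa/(mq)}\ge L^5/q$. The bad event thus has probability at most $m(1-L^5/q)^q\le me^{-L^5}$. The Poisson variable equals $\kappa$ with probability at least $1/(e\sqrt\kappa)$. Conditioning on this event, we find that for large $q$,
\[
\Pr(c\text{ is bad})\le e\sqrt\kappa\,me^{-L^5}\le e^{-L^5/2}.
\]
The maps are independent, so all $r$ indices are bad with probability at most $e^{-qL^4/2}$. There are at most $N^\kappa\le e^{2mqL^2}$ sets $G$. Hence b) also fails with probability $o(1)$.\epf

\subsection{Families Without Large Partial Transversals}

We now turn the maps of Lemma 3.1.3 into convex sets. Each map is placed on its own facet of a convex surface in the space of hyperplanes, so that convexity creates no interaction between different maps.

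\statement{Theorem 3.2.1}{For large $q$ there is a family $F$ of convex polytopes in $\R^d$ with property $T(\kappa(q))$ such that every hyperplane misses at least $(1-O(1/L))|F|/q$ members.}

\pf \textit{Windows and slabs.} For $c\in[r]$ consider the \textit{window}
\[
W_c=[2c,2c+1]\times[0,1]^{m-1}\subset\R^m.
\]
For $j\in[m]$, cut $W_c$ perpendicularly to the $j$th axis into $q$ equal closed slabs $S_c(j,1),\dots,S_c(j,q)$. For $a\in[q]^m$, let $u_{c,a}$ be the centre of the small cube $\bigcap_jS_c(j,a_j)$. Then $u_{c,a}\in S_c(j,a')$ if and only if $a'=a_j$.

Let $\varphi(u)$ be the value at $u_1$ of the piecewise linear function that interpolates $t\mapsto t^2$ at the integers. The function $\varphi$ is convex and nonnegative. On $W_c$ it agrees with an affine function $\varphi_c$, and on every other window $\varphi>\varphi_c$.

For $i\in[N]$ define the upper set
\[
U_i=\conv\big\{(u,w):\ u\in S_c(\chi_c(i))\text{ for some }c\in[r],\ w\ge\varphi(u)\big\}.
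\]
It is the sum of a polytope and a vertical ray, and hence closed. The affine function $w-\varphi_c(u)$ is nonnegative on $U_i$. It vanishes there only on the graph of $\varphi$ over the convex set $S_c(\chi_c(i))$. So if $u_{c,a}\notin S_c(\chi_c(i))$, then $(u_{c,a},\varphi(u_{c,a}))\notin U_i$.

There are finitely many such conditions, so we can fix $\eta>0$ such that the points $z_{c,a}=(u_{c,a},\varphi(u_{c,a})+\eta)$ satisfy
\begin{equation}\label{test}
z_{c,a}\notin U_i\qquad\text{whenever }\chi_c(i)\notin\{(1,a_1),\dots,(m,a_m)\}.
\end{equation}
Let $Z$ be the set of all the points $z_{c,a}$. We call $H_z$, $z\in Z$, the \textit{test hyperplanes}.

\textit{The family.} By Lemma 3.1.2, for each $i\in[N]$ there is a polytope $K_i$ that meets $H_z$ for all $z\in Z\setminus U_i$ and misses $H_y$ for all $y\in U_i$. We add three kinds of \textit{auxiliary} polytopes, each of which meets all the test hyperplanes.

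\begin{enumerate}
\item For each $c$, apply Lemma 3.1.2 to $Z$ and the lower set $\{(u,w):u\in W_c,\ w\le\varphi(u)\}$.

\item The complement of the union of the windows is covered by the following $r+2m-1$ closed convex regions:
\[
\{u_1\le2\},\quad\{u_1\ge2r+1\},\quad\{2c+1\le u_1\le2c+2\}\ \ (1\le c<r),
\]
\[
\{u_j\le0\},\quad\{u_j\ge1\}\ \ (2\le j\le m).
\]
None of them contains a point $u_{c,a}$. For each such region $\Gamma$, apply Lemma 3.1.2 to $Z$ and each of the sets $\Gamma\times[0,\infty)$ and $\Gamma\times(-\infty,0]$.

\item Over each of the $d$ vertices of a full-dimensional simplex in $\R^m$, take a vertical segment long enough to meet all the test hyperplanes.
\end{enumerate}

There are at most $3r+5d$ auxiliary polytopes. Let $D=\lceil m(1-1/L)\mu\rceil\le m\mu$. The family $F$ consists of $K_1,\dots,K_N$ together with $D$ copies of every auxiliary polytope.

\textit{Property $T(\kappa(q))$.} Take at most $\kappa(q)$ members of $F$, and let $G$ be the set of indices of the polytopes $K_i$ among them. Choose $c$ and $a$ by Lemma 3.1.3 b). By (\ref{test}), the test hyperplane $H_{z_{c,a}}$ meets $K_i$ for every $i\in G$. It also meets all the auxiliary polytopes.

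\textit{Every hyperplane misses at least $D$ members.} A vertical hyperplane misses a segment of the third kind. Now consider $H_z$ with $z=(u,w)$. If $u$ lies in no window, then $H_z$ misses a polytope of the second kind. If $u\in W_c$ and $w\le\varphi(u)$, it misses one of the first kind. In all these cases it misses $D$ copies.

Finally, suppose that $u\in W_c$ and $w>\varphi(u)$. For each $j$ choose $a_j$ with $u\in S_c(j,a_j)$. Then $z\in U_i$ whenever $\chi_c(i)$ is one of the $m$ values $(j,a_j)$. By Lemma 3.1.3 a), this happens for at least $D$ indices $i$, and $H_z$ misses the corresponding polytopes $K_i$.

Since $|F|\le m\mu(q+3r+5d)$, we conclude that
\[
\frac{D}{|F|}\ge\frac{1-1/L}{q+3r+5d}=\frac{1-O(1/L)}{q}.
\]
\epf

\noindent\textbf{Remark.} The members of $F$ can be made distinct convex bodies. Take a closed ball containing the unit neighbourhoods of all of them. On the compact space of hyperplanes meeting this ball, the $D$th largest distance to a member of $F$ is continuous and positive. So we may replace the members by small closed neighbourhoods of generic radii, and every hyperplane will still miss $D$ of them. Enlarging the sets preserves property $T(\kappa(q))$.

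\subsection{Transversal Hyperplanes}

We can now determine the rate in the Katchalski--Liu theorem.

\statement{Theorem 3.3.1}{For every fixed $d\ge2$, as $k\to\infty$,
\[
\alpha_d(k)=1-\frac{(d-1)\ln k+O(\ln\ln k)}{k}.
\]}

\pf Let $F$ be a family of convex sets in $\R^d$ with property $T(k)$. For every subfamily with at most $k$ members, choose a transversal hyperplane, and mark a point of it in each member of the subfamily. Replace every set by the convex hull of its marked points. The resulting polytopes lie in the original sets and still have property $T(k)$.

By Lemma 3.1.1, the Topological Katchalski--Liu Theorem applies to their spaces of transversals, with $b=4^d+1$. It gives a hyperplane that misses at most a fraction $((d-1)\ln k+O(\ln\ln k))/k$ of the polytopes. The same bound then holds for $F$.

For the opposite inequality, let $k$ be large and let $q\ge3$ be the least integer with $\kappa(q)\ge k$. From $\kappa(q-1)<k\le\kappa(q)$ we get $k=(d-1)q\,(L-O(\ln L))$. In particular $L=\ln k-O(\ln\ln k)$. The family of Theorem 3.2.1 has property $T(k)$, and therefore
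\[
1-\alpha_d(k)\ge\frac{1-O(1/L)}{q}\ge\frac{(d-1)\ln k-O(\ln\ln k)}{k}.
\]
\epf

For transversal lines in the plane we obtain the following.

\statement{Corollary 3.3.2}{We have $1-\alpha_2(k)=(1+o(1))(\ln k)/k$. In particular, $\alpha_2(k)<(k-2)/(k-1)$ for all large $k$.}

\noindent\textbf{Remark.} By Lemma 3.1.1, the polytopes of Theorem 3.2.1 give $(4^d+1)$-bounded families in $S^d$. So the coefficient $d-1$ is also best possible in Proposition D and in the Topological Katchalski--Liu Theorem.

\end{document}
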